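\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\size}[1]{\lVert #1 \rVert}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Fill}{\textnormal{\textsc{Fill}}}

\title{A short proof of the ratio $7/4$ for online fractional\\ vertex cover on forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bienkowski showed that, when the edges of a forest arrive online, a deterministic algorithm can keep both a fractional vertex cover and a fractional matching within a factor of $4-\sqrt5 \approx 1.764$ of the optimum. Bosek, Gutowski, Putra and Zych-Pawlewicz independently obtained the factor $7/4$. We give a simpler proof of the stronger bound, and hence of both. It analyzes the algorithm of Bosek et al.\ by evaluating one convex function at the corners of a pentagon.
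\end{abstract}

\section{Introduction}

An instance of \emph{online fractional vertex cover with edge arrivals} is a sequence $e_1,e_2,\dots$ of edges on a vertex set~$V$. Each vertex~$v$ has a weight $y_v$, which starts at~$0$ and can never be lowered. On seeing $e_t=(u,v)$, and without knowing the later edges, an algorithm must raise weights so that $y_u+y_v\ge1$.

Let $\vy^t$ be the weight vector after step~$t$, let $\size{\cdot}$ denote the sum of the entries of a vector, and let $\Opt_t$ be the least total weight that covers $e_1,\dots,e_t$. The algorithm is \emph{$\rho$-competitive} if $\size{\vy^t}\le\rho\cdot\Opt_t$ at all steps of all instances.

\paragraph{Online fractional matching.}
In the dual problem, each edge receives a final weight $m_e\ge0$ when it arrives, and the weights around any vertex may total at most~$1$. By LP duality, the offline optimum is again $\Opt_t$. Here an algorithm is \emph{$c$-competitive} if its matching always satisfies $\size{\vm^t}\ge c\cdot\Opt_t$.

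\paragraph{Previous work.}
On general graphs, the greedy ratios of $2$ for cover and $1/2$ for matching are the best possible constants~\cite{TZ26,GKMSW19}. On forests, they were beaten by Balig\'acs et al.~\cite{BBD26}, with $11/6$ for cover, and by Buchbinder, Segev and Tkach~\cite{BST19}, with $5/9$ for matching.

Bienkowski~\cite{Bie26} achieved $4-\sqrt5$ and $1/(4-\sqrt5)$ with a single deterministic algorithm, \textsc{Host-or-Halve}. Independently, Bosek, Gutowski, Putra and Zych-Pawlewicz~\cite{BGPZ26} achieved $7/4$ and $4/7$, and proved that $4/7$ is optimal. Both analyses keep a credit for each component. Both treat three types of edges separately: those that start a tree, those that attach a leaf, and those that join two trees. The first analysis also bounds two suprema involving the iterates of an update function. The second solves a piecewise linear equation to find the update explicitly, checks the solution against the first two types, and uses its slopes to handle the third.

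\paragraph{Our result.}
We give a simpler proof that one deterministic algorithm is $7/4$-competitive for cover and $4/7$-competitive for matching on forests (Theorem~\ref{thm:main}). As $7/4<4-\sqrt5$, this yields both guarantees of~\cite{Bie26}, though by a different algorithm. The proof has no edge types and no components, and it never solves for the update. One convexity argument (Lemma~\ref{lem:pentagon}) serves every edge that changes the solution. The only property of forests that we use is that they have no more edges than non-isolated vertices.

\paragraph{Closest work.}
The ratio $7/4$, the algorithm and its function~$f$ are due to Bosek et al.~\cite[Section~4]{BGPZ26}; their cover function is $\psi^\star(m)=f(7m)$. Rules of this water-filling kind were used earlier for vertex arrivals~\cite{WW15,HTWZ20}. Our count of vertices against edges replaces the component credits of~\cite{Bie26,BGPZ26}, and it is related to the charging of parent edges in~\cite{BST19,BBD26}. Lemma~\ref{lem:step} expresses the three payment conditions of~\cite{BGPZ26} as one inequality. Our contribution is its direct proof.

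\section{Algorithm Fill}

For $x\ge0$, let
\[
    h(x):=\max\bigl\{x,\ \tfrac43x-1,\ 2x-5\bigr\}
    \qquad\text{and}\qquad
    f(x):=\tfrac18\max\{0,\ h(x)-1\}.
\]
The function $f$ is a maximum of four non-decreasing affine functions, so it is convex, continuous and non-decreasing. It is also unbounded. We need the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
    x    & 0 & 1 & 3   & 9/2 & 6   & 7\\ \hline
    h(x) & 0 & 1 & 3   & 5   & 7   & 9\\
    f(x) & 0 & 0 & 1/4 & 1/2 & 3/4 & 1
\end{array}
\]

\paragraph{Intuition.}
The algorithm builds a matching $\va$ scaled up by~$7$, and gives the weight $f(x)$ to a vertex whose edges carry~$x$ in total. It fills each new edge until the edge is covered. We want $8\size{\vy}\le2\size{\va}$. Let us add $1$ to the left side for each revealed vertex, and $1$ to the right side for each revealed edge; on a forest, this only strengthens the claim. A vertex now contributes $0=h(0)$ to the left side before it is revealed, and $8f(x)+1\ge h(x)$ afterwards. The lower bound $h(x)$ is thus valid in both states, and new and old endpoints can be treated alike.

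\paragraph{Notation.}
Let $V_t$ consist of the endpoints of $e_1,\dots,e_t$, with $V_0=\emptyset$. The algorithm assigns a number $a_t\ge0$ to the edge~$e_t$. The \emph{load} $L_t(v)$ of a vertex~$v$ is the sum of $a_s$ over all $s\le t$ with $v\in e_s$.

\begin{definition}[\cite{BGPZ26}, rescaled]
    \label{def:alg}
    Suppose that the endpoints of $e_t$ have loads $p$ and $q$ when it arrives. If $f(p)+f(q)\ge1$, the algorithm \Fill{} sets $a_t:=0$. Otherwise, it sets
    \[
        a_t:=\max\{z\ge0 : f(p+z)+f(q+z)\le1\}.
    \]
    Its outputs are given by $y^t_v:=f(L_t(v))$ and $m_{e_t}:=a_t/7$.
\end{definition}

As $f$ is continuous and tends to infinity, the maximum exists, and it makes the weights of the two endpoints sum to exactly~$1$. Weights start at $f(0)=0$ and never decrease, so $\vy^t$ is a feasible online cover. Moreover, no weight ever exceeds~$1$. Since $f(x)\ge(2x-6)/8$, no load ever exceeds~$7$, so $\vm^t$ is a feasible online matching.

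\subsection{Competitive ratios}

Both ratios follow by summing one inequality, which we prove in Section~\ref{sec:step}.

\begin{lemma}[cost of a step]
    \label{lem:step}
    Let $\Phi_t:=8\size{\vy^t}+|V_t|$. Then $\Phi_t-\Phi_{t-1}\le2a_t+1$ for all $t\ge1$.
\end{lemma}

\begin{theorem}
    \label{thm:main}
    On forests, \Fill{} simultaneously maintains a $7/4$-competitive fractional vertex cover and a $4/7$-competitive fractional matching. In particular, the cover is $(4-\sqrt5)$-competitive and the matching is $1/(4-\sqrt5)$-competitive.
\end{theorem}

\begin{proof}
    As $\Phi_0=0$, summing Lemma~\ref{lem:step} over the first $t$ steps gives
    \[
        8\size{\vy^t}+|V_t|\ \le\ 14\size{\vm^t}+t.
    \]
    In a forest, $t\le|V_t|$. Together with the feasibility of both solutions, this yields
    \[
        \Opt_t\ \le\ \size{\vy^t}\ \le\ \tfrac74\size{\vm^t}\ \le\ \tfrac74\Opt_t,
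    \]
    which contains both ratios. Finally, $7/4<4-\sqrt5$, because $5<(9/4)^2$.
\end{proof}

\subsection{Cost of a step}
\label{sec:step}

To bound $a_t$ from below, it is enough to exhibit one admissible~$z$ in Definition~\ref{def:alg}.

\begin{lemma}
    \label{lem:pentagon}
    If $0\le p\le q$, $z\ge0$ and $p+h(q)+2z\le9$, then $f(p+z)+f(q+z)\le1$.
\end{lemma}

\begin{proof}
    Let $P:=p+z$ and $Q:=q+z$. Replacing $h(q)$ in the assumption by each of its three pieces, and using $p\ge0$, we get
    \begin{align*}
        P+Q &= p+q+2z\le9,\\
        \tfrac23(P+2Q) &\le p+\tfrac43q+2z\le10,\\
        2Q &\le p+2q+2z\le14.
    \end{align*}
    Thus $(P,Q)$ lies in the pentagon given by $0\le P\le Q\le7$, $P+2Q\le15$ and $P+Q\le9$. Its corners are
    \[
        (0,0),\quad(0,7),\quad(1,7),\quad(3,6),\quad(9/2,\,9/2).
    \]
    By the table, $f(P)+f(Q)$ equals $0$ at the first corner and $1$ at the other four. Being convex, it is at most~$1$ on the whole pentagon.
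\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
    If $e_t$ is already covered on arrival, then no weight changes. One of its endpoints has positive weight and hence lies in $V_{t-1}$, so $\Phi_t-\Phi_{t-1}\le1$.

    Otherwise, let $p\le q$ be the loads of the endpoints before the step. A vertex of load~$x$ contributes at least $h(x)$ to $\Phi_{t-1}$: it contributes $8f(x)+1$ if it lies in $V_{t-1}$, and $0=h(0)$ if it does not. Hence, the joint contribution $S$ of the two endpoints satisfies
    \[
        S\ \ge\ h(p)+h(q)\ \ge\ p+h(q).
    \]
    It follows that $a_t\ge(9-S)/2$, as this number is either negative or, by Lemma~\ref{lem:pentagon}, an admissible~$z$. After the step, both endpoints lie in $V_t$ and their weights sum to~$1$, so they contribute $8+2=10$. Therefore,
    \[
        \Phi_t-\Phi_{t-1}=10-S\le2a_t+1.\qedhere
    \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

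\subsection{Comparing constants}

The constant $4-\sqrt5$ arises in~\cite{Bie26} as one of a family of guarantees $\rho_g$. These are indexed by certain functions $g\colon[0,1]\to[0,1]$ for which $T(w):=\sum_{i\ge0}(1-g^i(w))$ is finite, where $g^i$ denotes the $i$-fold iterate. By its definition, $\rho=\rho_g$ satisfies
\begin{equation}
    \label{eq:rho}
    \rho\ \ge\ 1-w+T(1-g(w))\qquad\text{for all }w\in[0,1].
\end{equation}
The following observation is not needed above. It shows that the ratios of Theorem~\ref{thm:main} are at least as good as every guarantee in this family.

\begin{lemma}
    Every real number $\rho$ satisfying~\eqref{eq:rho} is at least $7/4$.
\end{lemma}

\begin{proof}
    Let $A$ and $B$ be the infima over $[0,1]$ of $T(w)+2w$ and $2T(w)+3w$, respectively. Both are finite. Fix $w$ and let $w':=g(w)$. From $T(w)=1-w+T(w')$, inequality~\eqref{eq:rho} and $T(w')\ge1-w'$, we obtain
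    \begin{align*}
        T(w)+2w &= 1+w+T(w')\ \ge\ 2-\rho+T(1-w')+T(w')\ \ge\ \tfrac12-\rho+B,\\
        2T(w)+3w &= 2+w+2T(w')\ \ge\ 3-\rho+T(1-w')+2(1-w')\ \ge\ 3-\rho+A.
    \end{align*}
    Taking the infimum in each line and adding gives $A+B\ge\frac72-2\rho+A+B$, that is, $\rho\ge7/4$.
\end{proof}

\end{document}
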